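\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\db}{\overline\partial}
\newcommand{\imat}{\sqrt{-1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Cohomology of semipositive line bundles by Riemann sums]
{The growth of cohomology of semipositive line bundles:
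a proof by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Wang's bound $O(k^{n-q})$ for the number of
independent harmonic $(0,q)$-forms with values in the $k$-th power of a
semipositive line bundle, on a Hermitian manifold where the concentration
condition holds. The compact case is a theorem of Berndtsson. We approximate
the Gram matrix of an orthonormal family by a Riemann sum with $O(k^{n-q})$
terms of rank at most one. The error is controlled by the
Bochner--Kodaira--Nakano inequality and integration by parts. Neither a mass
estimate on small balls nor a pointwise estimate of harmonic forms is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give an elementary proof of the growth estimate for
the $L^2$-cohomology of semipositive line bundles, which is due to Berndtsson
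\cite{B02} on compact manifolds and to H.~Wang \cite{W18} in general.

Consider holomorphic line bundles $L$ and $E$ on a compact complex manifold $X$
of dimension $n$, and fix $q\geq1$. For positive $L$ the groups
$H^{0,q}(X,L^k\otimes E)$ vanish once $k$ is large. For semipositive $L$ they
need not vanish, but their dimension is $o(k^n)$ by the work of Siu \cite{S84}
and Demailly \cite{D85} on the Grauert--Riemenschneider conjecture. The optimal
bound $O(k^{n-q})$ was found in \cite{B02}.

Now let $(X,\omega)$ be any Hermitian manifold of dimension $n$, put
$dv_X=\omega^n/n!$, and give $L$ and $E$ smooth Hermitian metrics $h^L$ and
$h^E$. Write $\db$ for the maximal extension of the Dolbeault operator on
$L^2_{0,\bullet}(X,L^k\otimes E)$ and $\db^*$ for its Hilbert space adjoint.
The harmonic space is
\[
\cH^{0,q}(X,L^k\otimes E)=\Ker\db\cap\Ker\db^*\cap L^2_{0,q}(X,L^k\otimes E).
\]
In \cite{W18} compactness is replaced by one of two hypotheses. Each asks for a
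compact set $K\subset X$, called exceptional, and a constant $C_0>0$ which
serve for all large $k$. The \textbf{concentration condition} in bidegree
$(0,q)$ is
\begin{equation}\label{e:conc}
\|s\|^2\leq C_0\int_K|s|^2dv_X,\qquad s\in\cH^{0,q}(X,L^k\otimes E).
\end{equation}
The \textbf{fundamental estimate} in bidegree $(0,q)$ is the stronger
requirement that
\begin{equation}\label{e:fund}
\|s\|^2\leq C_0\Big(\|\db s\|^2+\|\db^*s\|^2+\int_K|s|^2dv_X\Big)
\end{equation}
for all $s\in\Dom\db\cap\Dom\db^*\cap L^2_{0,q}(X,L^k\otimes E)$.

\begin{thm}[{\cite[Theorem 1.1]{W18}}]\label{main}
Let $(L,h^L)$ and $(E,h^E)$ be holomorphic Hermitian line bundles over an
$n$-dimensional Hermitian manifold $(X,\omega)$, and let $1\leq q\leq n$.
Suppose that \eqref{e:conc} holds for large $k$ and that $(L,h^L)$ is
semipositive near $K$. Then, for some $C>0$ and all large $k$,
\begin{equation}\label{e:main}
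\dim\overline{H}^{0,q}_{(2)}(X,L^k\otimes E)
=\dim\cH^{0,q}(X,L^k\otimes E)\leq Ck^{n-q}.
\end{equation}
If \eqref{e:fund} holds for large $k$, then also
$\dim H^{0,q}_{(2)}(X,L^k\otimes E)\leq Ck^{n-q}$ for large $k$.
\end{thm}

The proof in \cite{W18} integrates a pointwise bound for the Bergman density.
That bound is \cite[Theorem 1.1]{W16}, and it is obtained by Berndtsson's
method in four steps. One establishes a pointwise version of Siu's
$\partial\db$-Bochner formula \cite{S82} with torsion terms. A differential
inequality in the radius then bounds the mass of a normalized harmonic form on
a ball of radius $r$ by $Cr^{2q}$. Next, uniform elliptic estimates for the
rescaled Laplacians turn this into a pointwise bound. Finally one compares the
extremal function with the Bergman density. The method has been extended to
vector bundles $E$ by Z.~Wang and Zhou \cite{WZ}, and to Nakano
$q$-semipositive $L$ in \cite{W19}. Recently Qin \cite{Q} and Chen, Shao,
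W.~Wang and Zhou \cite{CSWZ} proved the bound $O(k^{n-q})$ for nef line bundles
on compact K\"ahler manifolds, among other results. They keep the mass bound
$Cr^{2q}$ and replace the pointwise step by a spectral gap for an auxiliary
twisted operator.

Our proof uses none of the four steps and no spectral theory. Put $p=n-q$. The
Hodge star turns $N$ orthonormal harmonic forms into $(p,0)$-forms whose
covariant exterior derivatives are bounded in $L^2$ near $K$, uniformly in $k$.
In a chart, the coefficients of $dz_1\wedge\dots\wedge dz_p$ contribute to the
Gram matrix the integral of an $N\times N$ matrix $G(z)$ of rank at most one.
Measured in the trace norm, $G$ varies on the scale $k^{-1/2}$. However, its
integral over $z_1,\dots,z_p$ varies only on the scale $1$ in the other
variables. So a Riemann sum for $\int G$ needs a fine mesh in just $p$ complex
directions, and has $O(k^p)$ terms. Comparing ranks gives $N=O(k^p)$.

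Several ingredients come from earlier work. The passage to the $(p,0)$-form
$\gamma=\star s$ and the use of $\gamma\wedge\overline\gamma\,e^{-\phi}$ are
taken from \cite{S82,B02}. Lemma \ref{l:nakano} is a Hermitian form of the
Bochner inequality behind the hard Lefschetz theorem, cf.\
\cite[\S2.3]{DPS}. Fibre integrals of such forms are differentiated in
Berndtsson's work on direct images \cite{B09}. Localization to small cubes is
central in \cite{D85}, and finite rank approximations of other kinds occur in
\cite{Q,CSWZ}. What appears to be new is the approximation of the Gram matrix
by a Riemann sum with two different meshes. It gives Theorem \ref{main} in
full, but it does not reprove the pointwise bound of \cite{W16}.

The note is arranged as follows. Section \ref{s:pre} states the standard facts
that we use. Section \ref{s:proof} contains the Riemann sum estimate, its
application to $(p,0)$-forms, and the proof of Theorem \ref{main}.

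\section{Preliminaries}\label{s:pre}

\subsection{\texorpdfstring{$L^2$}{L2}-cohomology}\label{s:L2}
The $L^2$-Dolbeault cohomology and its reduced version are the quotients
$H^{0,q}_{(2)}=\Ker\db/\Ima\db$ and
$\overline{H}^{0,q}_{(2)}=\Ker\db/\overline{\Ima\db}$, taken in bidegree
$(0,q)$. Since $(\Ima\db)^\perp=\Ker\db^*$, we have
$\overline{H}^{0,q}_{(2)}\cong\cH^{0,q}$. If \eqref{e:fund} holds for a given
$k$, then $\Ima\db$ is closed in $L^2_{0,q}(X,L^k\otimes E)$ and the two
quotients agree \cite[Theorem 3.1.8]{MM}. Thus only the inequality in
\eqref{e:main} has to be proved.

Harmonic forms are smooth by elliptic regularity, and the formal adjoint of
$\db$ annihilates them. From now on all adjoints of differential operators are
formal. Let $K_X$ be the canonical bundle, with the metric induced by $\omega$.
The trivialization of $K_X\otimes K_X^*$ identifies $(0,q)$-forms with values
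in $L^k\otimes E$ and $(n,q)$-forms with values in
\[
F_k:=L^k\otimes E\otimes K_X^*.
\]
This is a pointwise isometry which commutes, up to sign, with $\db$ and
$\db^*$.

\subsection{The Bochner--Kodaira--Nakano inequality}
Let $F$ be a holomorphic Hermitian line bundle on $X$, with Chern connection
$D=D'+\db$ and curvature $R^F$. In a holomorphic frame of squared length
$e^{-\phi}$ we have $D=d-\partial\phi\wedge\cdot$ and $R^F=\partial\db\phi$.
Let $\Lambda$ be the adjoint of $\omega\wedge\cdot$. The
Bochner--Kodaira--Nakano identity for Hermitian metrics (\cite{D86}; see
\cite[Ch.~VII, (1.4)]{D}) reads
\begin{equation}\label{e:BKN}
\db\,\db^*+\db^*\db=PP^*+P^*P+[\imat R^F,\Lambda]+T,\qquad P=D'+\tau.
\end{equation}
Here $\tau$ and $T$ are operators of order zero which act only on the form part
and depend only on $\omega$. On $(n,q)$-forms, each eigenvalue of
$[\imat R^F,\Lambda]$ is a sum of $q$ eigenvalues of $\imat R^F$ with respect
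to $\omega$.

We write $\star$ for the complex linear Hodge star. It is a pointwise isometry,
it sends $(n,q)$-forms to $(n-q,0)$-forms, and $D^*=-\star D\,\star$; see
\cite[Ch.~VI, \S\S3, 5]{D}.

\begin{lemma}\label{l:nakano}
Let $V\Subset X$ be open and let $\imat R^F\geq-b\,\omega$ on $V$, where
$b\geq0$. Every smooth $F$-valued $(n,q)$-form $v$ with compact support in $V$
satisfies
\[
\|D\star v\|^2\leq C\big(\|\db v\|^2+\|\db^*v\|^2+\|v\|^2\big),
\]
where $C$ depends only on $\omega$, $V$ and $b$.
\end{lemma}

\begin{proof}
Pairing \eqref{e:BKN} with $v$ gives
\[
\|P^*v\|^2\leq\|\db v\|^2+\|\db^*v\|^2+\big(qb+\sup\nolimits_V|T|\big)\|v\|^2.
\]
Moreover $\|D\star v\|=\|D^*v\|\leq\|P^*v\|+\sup_V|\tau|\,\|v\|+\|\db^*v\|$.
\end{proof}

\subsection{Trace norm and rank}
The trace norm $|A|_1$ of a complex $N\times N$ matrix $A$ is the sum of its
singular values. We have $|A^*|_1=|A|_1$ and $|uv^*|_1=|u||v|$ for column
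vectors $u,v$. Also $\sum_j|e_j^*Ae_j|\leq|A|_1$ for any orthonormal vectors
$e_j$. For an integer $r\geq0$ put
\[
\rho_r(A):=\inf\{|A-S|_1:\ \rank S\leq r\}.
\]
Directly from the definition, for $t>0$,
\begin{equation}\label{e:rho}
\begin{gathered}
\rho_r(tA)=t\rho_r(A),\qquad \rho_r(A)\leq\rho_r(A')+|A-A'|_1,\\
\rho_{r+r'}(A+A')\leq\rho_r(A)+\rho_{r'}(A').
\end{gathered}
\end{equation}
We shall count dimensions by the inequality
\begin{equation}\label{e:count}
N\leq r+\rho_r(A)\qquad\text{for Hermitian } A\geq\Id.
\end{equation}
Indeed, if $\rank S\leq r$ and $(e_j)$ is an orthonormal basis of $\Ker S$,
then
\[
N-r\leq\sum_je_j^*Ae_j=\sum_je_j^*(A-S)e_j\leq|A-S|_1.
\]

\section{Asymptotic estimate by Riemann sums}\label{s:proof}

We write $\partial_j=\partial/\partial z_j$ and
$\db_j=\partial/\partial\overline z_j$. The torus
$\T^m=\C^m/(\Z+\imat\,\Z)^m$ carries Lebesgue measure of total mass one;
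$\T^0$ is a point.

\subsection{Riemann sums of matrices}

\begin{lemma}\label{l:riemann}
Let $H$ be a smooth function on $\T^m$ whose values are Hermitian $N\times N$
matrices. For all integers $r,l\geq1$,
\[
\rho_{rl^{2m}}\Big(\int_{\T^m}H\Big)\leq\int_{\T^m}\rho_r(H)
+\frac3l\sum_{j=1}^m\int_{\T^m}|\partial_jH|_1.
\]
\end{lemma}

\begin{proof}
Consider the Riemann sum $S(z)=l^{-2m}\sum_\xi H(z+\xi)$, where $\xi$ runs over
the $l^{2m}$ points of $\T^m$ with $l\xi=0$. For every $z$, the matrix $\int H$
is the mean of $S(z+w)$ over $w$ in the cube $Q=[0,1/l]^{2m}$. So \eqref{e:rho}
gives
\[
\rho_{rl^{2m}}\Big(\int H\Big)\leq l^{-2m}\sum_\xi\rho_r\big(H(z+\xi)\big)
+l^{2m}\int_Q|S(z+w)-S(z)|_1\,dw.
\]
Integrate over $z\in\T^m$. The first term on the right becomes
$\int\rho_r(H)$, and the second becomes at most
$\sup_{w\in Q}\int|H(z+w)-H(z)|_1\,dz$. Now
\[
H(z+w)-H(z)=\int_0^1\sum_j\big(w_j\partial_jH
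+\overline w_j(\partial_jH)^*\big)(z+tw)\,dt
\]
and $2|w_j|\leq3/l$, which gives the stated bound.
\end{proof}

\subsection{Almost closed \texorpdfstring{$(p,0)$}{(p,0)}-forms}
Let $U=(0,1)^{2n}\subset\C^n$, let $\phi\in\cC^\infty(U,\R)$, and put
$D=d-\partial\phi\wedge\cdot$. For a form $\alpha$ on $U$ with values in $\C^N$
let $\|\alpha\|_\phi^2=\int_U|\alpha|^2e^{-\phi}$. The measure here is Lebesgue
measure, and $|\alpha|^2$ is the sum of the squared moduli of all coefficients.
The next result produces the exponent in Theorem \ref{main}. It assumes no
positivity.

\begin{prop}\label{p:gram}
Given $0\leq p\leq n$ and $B,\varepsilon>0$, there is a positive integer
$R=R(n,B,\varepsilon)$ with the following property. Let $k,N\geq1$ be integers
and let $\gamma=\sum_{|I|=p}f_I\,dz_I$, where $I$ runs over increasing
multi-indices and $f_I\in\cC_0^\infty(U,\C^N)$. Suppose that
\begin{equation}\label{e:hyp}
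\partial_j\db_j\phi\leq Bk\quad(1\leq j\leq n),\qquad
\|\gamma\|_\phi^2+\|D\gamma\|_\phi^2\leq BN.
\end{equation}
Then the Gram matrix $A=\sum_I\int_Uf_If_I^*e^{-\phi}$ satisfies
$\rho_{Rk^p}(A)\leq\varepsilon N$.
\end{prop}

\begin{proof}
In this proof $C$ denotes constants depending only on $n$ and $B$. Put
$\delta_j=\partial_j-\partial_j\phi$. For $g,h\in\cC_0^\infty(U,\C^N)$ let
$\{g,h\}=gh^*e^{-\phi}$. This matrix function extends by zero to a smooth
function on $\T^n$. The Leibniz rule and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:pair}
\partial_j\{g,h\}=\{\delta_jg,h\}+\{g,\db_jh\},\qquad
\int_{\T^n}|\{g,h\}|_1\leq\|g\|_\phi\|h\|_\phi.
\end{equation}
The $(p,1)$-part of $D\gamma$ is $\db\gamma$. Hence, for all $I$ and $j$,
\begin{equation}\label{e:small}
\|f_I\|_\phi\leq\sqrt{BN},\qquad\|\db_jf_I\|_\phi\leq\sqrt{BN}.
\end{equation}

We treat one summand of $A$. After permuting the coordinates we may take
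$I=(1,\dots,p)$. Write $z=(x,y)\in\T^p\times\T^{n-p}$ and
\[
f=f_I,\qquad G=\{f,f\},\qquad M(y)=\int_{\T^p}G(x,y)\,dx.
\]

First we bound the variation of $G$. The adjoint of $\delta_j$ for
$\|\cdot\|_\phi$ is $-\db_j$, and $[\delta_j,\db_j]=\partial_j\db_j\phi$.
Therefore
\[
\|\delta_jf\|_\phi^2=\|\db_jf\|_\phi^2
+\int_U(\partial_j\db_j\phi)|f|^2e^{-\phi}\leq CkN,
\]
and \eqref{e:pair} and \eqref{e:small} yield
\begin{equation}\label{e:fast}
\int_{\T^n}|\partial_jG|_1\leq C\sqrt k\,N,\qquad1\leq j\leq n.
\end{equation}

Next we show that the factor $\sqrt k$ is absent for $M$. Fix $j>p$ and let
$g_0$ be the coefficient of $dz_j\wedge dz_I$ in $D\gamma$. The $(p+1,0)$-part
of $D\gamma$ is $\sum_{i,J}\delta_if_J\,dz_i\wedge dz_J$, so
\[
\delta_jf=g_0+\sum_{i=1}^p\delta_ig_i,\qquad
g_i=\pm f_{(I\setminus\{i\})\cup\{j\}}\quad(1\leq i\leq p).
\]
By \eqref{e:hyp}, each of $g_0,\dots,g_p$ has norm at most $\sqrt{BN}$. By
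\eqref{e:pair},
\[
\partial_jG=\{g_0,f\}+\{f,\db_jf\}-\sum_{i=1}^p\{g_i,\db_if\}
+\sum_{i=1}^p\partial_i\{g_i,f\}.
\]
The last sum consists of derivatives in $x$, so its integral over $\T^p$ is
zero. Applying \eqref{e:pair} and \eqref{e:small} to the other terms, we get
\begin{equation}\label{e:slow}
\int_{\T^{n-p}}|\partial_jM|_1\leq CN,\qquad p<j\leq n.
\end{equation}

Finally we apply Lemma \ref{l:riemann} twice. Let $l\geq1$ be an integer, and
put $l'=l\lceil\sqrt k\rceil$ and $r=(l')^{2p}$. Since $G$ has rank at most one
at each point, $\rho_1(G)=0$. The lemma for $G(\cdot,y)$ with mesh $1/l'$,
integrated over $y$, and \eqref{e:fast} give
\[
\int_{\T^{n-p}}\rho_r(M)\leq\frac3{l'}\sum_{j\leq p}
\int_{\T^n}|\partial_jG|_1\leq\frac{CN}l.
\]
The lemma for $M$ with mesh $1/l$ and \eqref{e:slow} now give
\[
\rho_{rl^{2(n-p)}}\Big(\int_{\T^n}G\Big)\leq\frac{CN}l,
\qquad\text{where}\quad rl^{2(n-p)}\leq4^nl^{2n}k^p.
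\]
There are at most $2^n$ multi-indices $I$. Summing over them by \eqref{e:rho},
we find $\rho_{Rk^p}(A)\leq CN/l$ with $R=8^nl^{2n}$. It remains to choose
$l\geq C/\varepsilon$.
\end{proof}

\subsection{Harmonic forms with values in semipositive line bundles}

\begin{proof}[Proof of Theorem \ref{main}]
If $K$ is empty, the harmonic space is zero. Otherwise cover $K$ by open sets
$U_1,\dots,U_m\Subset X$ on which $L$ is semipositive, each identified with the
cube $U$ by holomorphic coordinates. We take them so small that the
coordinates, and holomorphic frames of $L$ and $E$, are defined near
$\overline U_\nu$. Choose $\chi_\nu\in\cC_0^\infty(U_\nu,\R)$ with
$\sum_\nu\chi_\nu^2\geq1$ on $K$.

On $U_\nu$ the weight of $F_k$ is $\phi_\nu=k\varphi_\nu+\psi_\nu$. The
functions $\varphi_\nu$ and $\psi_\nu$ are smooth near $\overline U_\nu$ and
independent of $k$, and $\varphi_\nu$ is plurisubharmonic on $U_\nu$. So there
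is a constant $b$ such that, for all $k\geq1$,
\begin{equation}\label{e:curv}
\imat R^{F_k}\geq-b\,\omega,\qquad\partial_j\db_j\phi_\nu\leq bk
\qquad\text{on }U_\nu.
\end{equation}
For $F_k$-valued forms supported in $U_\nu$, the norms $\|\cdot\|$ and
$\|\cdot\|_{\phi_\nu}$ involve the same weight. They are therefore equivalent,
uniformly in $k$.

Take $k$ so large that \eqref{e:conc} holds. Let $s_1,\dots,s_N$ be any finite
orthonormal family in $\cH^{0,q}(X,L^k\otimes E)$, viewed as $F_k$-valued
$(n,q)$-forms. No constant below depends on $k$ or on this family. Since $s_a$
is harmonic,
\[
\db(\chi_\nu s_a)=\db\chi_\nu\wedge s_a,\qquad
\db^*(\chi_\nu s_a)=-(\db\chi_\nu\wedge\cdot)^*s_a.
\]
Lemma \ref{l:nakano} and \eqref{e:curv} then show that
$\|D\star(\chi_\nu s_a)\|\leq C$. Hence the $\C^N$-valued $(n-q,0)$-form
\[
\gamma_\nu=\big(\star(\chi_\nu s_a)\big)_{a=1}^N
\]
satisfies \eqref{e:hyp} with $\phi=\phi_\nu$ and a fixed $B$. Let $A_\nu$ be
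its Gram matrix, as in Proposition \ref{p:gram}.

Given $c\in\C^N$, put $s=\sum_a\overline c_as_a$. Then
$c^*A_\nu c=\|{\star}(\chi_\nu s)\|_{\phi_\nu}^2$, and the concentration
condition gives
\[
|c|^2=\|s\|^2\leq C_0\sum_\nu\|\chi_\nu s\|^2\leq C_1\sum_\nu c^*A_\nu c.
\]
In other words, $C_1\sum_\nu A_\nu\geq\Id$. Apply Proposition \ref{p:gram} with
$p=n-q$ and $\varepsilon=1/(2mC_1)$. By \eqref{e:count} and \eqref{e:rho},
\[
N\leq mRk^{n-q}+C_1\sum_{\nu=1}^m\rho_{Rk^{n-q}}(A_\nu)
\leq mRk^{n-q}+\frac N2.
\]
As the family was arbitrary, $\dim\cH^{0,q}(X,L^k\otimes E)\leq2mRk^{n-q}$. The
assertions on cohomology follow from Section \ref{s:L2}.
\end{proof}

\begin{rem}
If $X$ is compact, then \eqref{e:conc} and \eqref{e:fund} hold with $K=X$. The
Hodge theorem then gives Berndtsson's estimate
$\dim H^{0,q}(X,L^k\otimes E)\leq Ck^{n-q}$ for semipositive $L$.
\end{rem}

\begin{rem}
Semipositivity served only to bound the curvature term of \eqref{e:BKN} from
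below in Lemma \ref{l:nakano}. The proof is therefore unchanged if we assume
just that $[\imat R^L,\Lambda]\geq0$ on $(n,q)$-forms near $K$. This is the
Nakano $q$-semipositive case treated in \cite{W19}.
\end{rem}

\end{document}
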